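# The exact threshold in the Zhai–Lin–Shu conjecture on cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell\ge5$ and $k=\lfloor(\ell-1)/2\rfloor$. Zhai, Lin and Shu conjectured that, for large $m$, every $C_\ell$-free graph with $m$ edges has spectral radius at most $\frac12\big(k-1+\sqrt{4m-k^2+1}\big)$. They proved this for $k=2$, and Li, Zhai and Shu proved it for $m\ge4(k^2+3k+1)^2$. For every $\ell$ we determine the exact size from which the bound holds; it is $\frac52k^2+O(k)$. We also prove a sharp bound below this threshold.

## 1. Introduction

Graphs are finite and simple, and $G$ always denotes a graph without isolated vertices. We write $\rho(G)$ for its adjacency spectral radius. Throughout, $\ell\ge5$ and $k=\lfloor(\ell-1)/2\rfloor$. The split graph $S_{k,n}=K_k\vee\overline{K_n}$ is $C_\ell$-free. If it has $m$ edges, its spectral radius is
$$g_k(m)=\frac{k-1+\sqrt{4m-k^2+1}}2 .$$

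### Previous results

Nosal [9] and Nikiforov [8] proved that an $m$-edge graph with $\rho>\sqrt m$ contains $C_3$ and, if $m\ge10$, also $C_4$. For longer cycles the following is known.

* Zhai, Lin and Shu [13, Theorem 1.4] proved $\rho\le g_2(m)$ for $C_5$-free graphs with $m\ge8$ and for $C_6$-free graphs with $m\ge22$.
* They also proved that $\rho^2-(k-\frac12)\rho>m$ forces all cycle lengths up to $2k+2$ [13, Theorem 1.5]. They conjectured that $\rho\ge g_k(m)$ suffices for large $m$, unless the graph is some $S_{k,n}$.
* Li, Zhai and Shu [6] proved this conjecture for $k\ge3$ and $m\ge4(k^2+3k+1)^2$, even for cycles with a triangular chord. To our knowledge, this is the best explicit range for general $k$.
* For fixed $\ell$ and sufficiently large $m$, the extremal graph is also known when $k\nmid m-\binom k2$. This is due to Min–Lou–Huang for $\ell=5,6$, and to Liu–Li–Li–Yu and Li–Liu–Zhang for larger $\ell$. See Wang and Shu [11] for an account and extensions.

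### New results

Define
$$m_\ell=\begin{cases}\Big\lceil \dfrac k8\Big(27k-10-\sqrt{49k^2-20k+4}\Big)\Big\rceil,&\ell=2k+1,\\[3mm] \dfrac{(k+1)(5k+4)}2,&\ell=2k+2.\end{cases}$$

**Theorem 1.** *Let $\ell\ge5$ and $m\ge m_\ell$. Every $C_\ell$-free graph $G$ with $m$ edges satisfies $\rho(G)\le g_k(m)$, with equality if and only if $G\cong S_{k,n}$ for some $n$. For every $\ell\ge5$, the inequality fails for some $C_\ell$-free graph with $m_\ell-1$ edges.*

| $\ell$ | 5 | 6 | 7 | 8 | 9 | 10 | large |
|---|---|---|---|---|---|---|---|
| threshold in [13], [6] | 8 | 22 | 1444 | 1444 | 3364 | 3364 | $\sim4k^4$ |
| exact threshold $m_\ell$ | 8 | 21 | 20 | 38 | 36 | 60 | $\sim\frac52k^2$ |

**Corollary 2.** *Let $k\ge2$ and $m\ge(k+1)(5k+4)/2$. If $G$ has $m$ edges and $\rho(G)\ge g_k(m)$, then $G$ contains cycles of all lengths $3,\dots,2k+2$, unless $G\cong S_{k,n}$. The condition on $m$ is best possible for every $k$.*

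Below the threshold, two more graphs appear. Let $P_{\ell,m}$ be $K_{\ell-1}$ with $m-\binom{\ell-1}2$ pendant edges at one vertex. Let $S^+_{k,n}$ be $S_{k,n}$ with one edge added inside the independent set. Then $P_{\ell,m}$ is $C_\ell$-free and $S^+_{k,n}$ is $C_{2k+2}$-free. Put
$$q(y)=y^2-(k-1)y+\binom k2,\qquad \theta(y)=\frac{2k}{y-1}-1,\qquad \pi(y)=\binom{\ell-1}2+y^2-\frac{(\ell-2)y}{y-\ell+3}.$$
The functions $q$ and $q-\theta$ are strictly increasing on $[k,\infty)$, and $\pi$ is strictly increasing on $[\ell-2,\infty)$. For $m\ge\binom{\ell-1}2$, define $\alpha,\alpha^+,\beta$ in these ranges by
$$q(\alpha)=m,\qquad q(\alpha^+)-\theta(\alpha^+)=m,\qquad \pi(\beta)=m .$$
Thus $\alpha=g_k(m)$.

These numbers are the spectral radii of $S_{k,n}$, $S^+_{k,n}$ and $P_{\ell,m}$ respectively, whenever the graph has $m$ edges. To check this, give the dominating vertices weight 1. In the first two graphs the other weights are $k/\rho$, except for $k/(\rho-1)$ at the ends of the added edge. In $P_{\ell,m}$ they are $1/\rho$ and $1/(\rho-\ell+3)$. The eigenvalue equation at a dominating vertex then gives the three formulas.

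**Theorem 3.** *Let $\ell\ge5$ and $m>\binom{\ell-1}2$. Every $C_\ell$-free graph $G$ with $m$ edges satisfies*
$$\rho(G)\le\begin{cases}\max\{\alpha,\beta\},&\ell\text{ odd},\\ \max\{\alpha,\alpha^+,\beta\},&\ell\text{ even}.\end{cases}$$
*Equality holds only if $G$ is $S_{k,n}$, $P_{\ell,m}$ or, for even $\ell$, $S^+_{k,n}$. If $\ell$ is odd and $\binom{\ell-1}2<m<m_\ell$, then $P_{\ell,m}$ is the unique extremal graph.*

For $m\le\binom{\ell-1}2$, the unrestricted maximizer found by Rowlinson [10] has fewer than $\ell$ vertices, so that range is already settled. The bound in Theorem 3 is attained whenever the graph corresponding to the largest term exists with $m$ edges. For other $m$ the inequality is strict, and we do not identify the maximizer.

### Method and credit

Following Li, Zhai and Shu [6], we study the $k$-core of the neighbourhood of a vertex of maximum Perron weight. We use the residual function of Zhai, Li and Lou [12]; identity (1) below appears in [4].

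We combine these with a rounding of the Perron weights by systematic sampling [7], and with a maximal set of minimum degree at least $k+1$, in the spirit of Kopylov [5]. Outside vertices have few neighbours in this set. Summing the eigenvalue equations over it then forces a large residual.

## 2. Reduction to one proposition

For a graph with $m$ edges and spectral radius $\rho$, put $\Phi=q(\rho)-m$.

**Proposition 4.** *Let $G$ be connected and $C_\ell$-free, with $\rho>\ell-2$ and $\Phi\ge0$. Then one of the following holds.*

* **(a)** *$G\cong S_{k,n}$ for some $n$.*
* **(b)** *$\ell$ is even, $\rho<\ell-1$, and $\Phi\le\theta(\rho)$, with equality only if $G\cong S^+_{k,n}$ for some $n$.*
* **(c)** *$\rho<\ell-1$ and $m\ge\pi(\rho)$, with equality only if $G\cong P_{\ell,m}$.*

We first deduce the main results. If $G$ is disconnected, identify one vertex from each component. This preserves $m$ and $C_\ell$-freeness and strictly increases $\rho$. So it suffices to prove the upper bounds and equality cases for connected graphs.

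**Proof of Theorem 1.** Let $\ell=2k+2$, so that $m_\ell=q(2k+1)$. If $m\ge m_\ell$ and $\rho\ge\alpha$, then $\Phi\ge0$ and $\rho\ge\ell-1$. Hence (a) holds.

The graph $S^+_{k,2k+5}$ has $m=m_\ell-1$ edges. For this $m$ we have $\alpha<2k+1$, so $\theta(\alpha)>0$ and $\alpha^+>\alpha$. This proves sharpness.

Now let $\ell=2k+1$. Direct expansion gives
$$\pi(y)-q(y)=\frac{k-1}{y-2k+2}\Big(y^2-\frac{k-2}2\,y-k(3k-1)\Big).$$
The positive root is $r=\frac14\big(k-2+\sqrt{49k^2-20k+4}\big)$. The radicand lies strictly between $(7k-2)^2$ and $(7k-1)^2$, so $r$ is irrational and $2k-1<r<2k$. Also
$$q(r)=\pi(r)=\tfrac k2(7k-3-r).$$
This number is irrational, exceeds $\pi(2k-1)=\binom{2k}2$, and has ceiling $m_\ell$.

If $m\ge m_\ell$ and $\rho\ge\alpha$, then $\rho>r$, so $\pi(\rho)>q(\rho)\ge m$. This excludes (c), so (a) holds. If $\binom{2k}2\le m<m_\ell$, then $\beta<r$, so $q(\beta)>\pi(\beta)=m$ and $\beta>\alpha$. This range includes $m=m_\ell-1$. ∎

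**Proof of Theorem 3.** Suppose $\rho$ is at least the stated maximum. Then $\rho\ge\beta>\ell-2$, $\Phi\ge0$ and $\pi(\rho)\ge m$. For even $\ell$, also $\Phi\ge\theta(\rho)$. By Proposition 4, $G$ is one of the listed graphs, and so $\rho$ equals the maximum. The last assertion follows because $\beta>\alpha$ in that range. ∎

**Proof of Corollary 2.** We have $\rho\ge2k+1$. For $q_i(y)=y^2-(i-1)y+\binom i2$ we have $q_i(\rho)-q_{i+1}(\rho)=\rho-i$. Hence $\rho>g_i(m)$ for $1\le i<k$.

Since $m\ge m_{\ell'}$ for all $5\le\ell'\le2k+2$, Theorem 1 gives these cycle lengths. Lengths 3 and 4 follow from $\rho>g_1(m)=\sqrt m$ and [8, 9]. Sharpness follows from Theorem 1. ∎

The rest of the paper proves Proposition 4. From now on $G$ satisfies its hypotheses.

## 3. Tools

We write $d_A(v)$ for the number of neighbours of $v$ in $A$, and $e(A)$ for the number of edges inside $A$. For a function on vertices, such as $x$, we write $x(A)=\sum_{v\in A}x_v$.

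We use three classical facts about a graph $H$ with $n\ge3$ vertices and minimum degree $\delta$.

* If $H$ is connected, it has a path on at least $\min\{n,2\delta+1\}$ vertices [2, 3].
* If $\delta\ge n/2$, then $H$ is Hamiltonian [2].
* If $d(v)+d(v')\ge n$ and $H+vv'$ is Hamiltonian, then so is $H$ [1].

### Neighbours of a dense set

**Lemma 5.** *Suppose $Q\subseteq V(G)$ is nonempty, $|Q|\le\ell$, and $G[Q]$ has minimum degree at least $k+1$. Put $j=\ell-|Q|$. Then $j\ge1$, and there is a set $T\subseteq V(G)\setminus Q$ with $|T|\le j-1$ such that every vertex outside $Q\cup T$ has at most $j-|T|$ neighbours in $Q$.*

*Proof.* Let $G'$ be obtained from $G$ by completing $Q$ to a clique. Then $G'$ has no $\ell$-cycle containing all of $Q$. Otherwise, since $2(k+1)\ge\ell$, we could apply the third fact repeatedly on the vertex set of that cycle and obtain a $C_\ell$ in $G$. In particular, $j\ge1$.

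Order the vertices outside $Q$ as $w_1,w_2,\dots$ by nonincreasing $d_Q$. If no initial segment can serve as $T$, then $w_1,\dots,w_j$ exist and $d_Q(w_{j-i})\ge i+2$ for $0\le i<j$.

We build a linear forest in $G'[Q]$. At step $i=0,\dots,j-1$ we add an edge joining two neighbours of $w_{j-i}$. This is clearly possible for $i=0$. For $i\ge1$, the current forest has $i$ edges and hence at most $i-1$ vertices of degree 2. So at least three neighbours of $w_{j-i}$ have degree at most 1 in the forest. Two of them lie in different components, and we join those two.

Extend the final forest to a Hamilton cycle of $G'[Q]$, and subdivide its $j$ edges by the corresponding vertices $w_{j-i}$. This gives an $\ell$-cycle of $G'$ containing $Q$, a contradiction. ∎

### The residual

Let $x$ be the positive Perron vector, scaled to have maximum entry 1. We call its entries *weights*. Fix $u$ with $x_u=1$, and put $U=N(u)$ and $W=V(G)\setminus N[u]$. Then $x(U)=\rho$. For $A\subseteq U$ and $w\in W$, define
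$$\eta(A)=\sum_{vv'\in E(G[A])}(x_v+x_{v'}-1)-(k-1)x(A),\qquad f(w)=d_U(w)(1-x_w)+\tfrac12d_W(w).$$
Put $D=f(W)\ge0$. Applying the eigenvalue equation twice at $u$ gives
$$\rho^2=|U|+\sum_{vv'\in E(G[U])}(x_v+x_{v'})+\sum_{w\in W}d_U(w)x_w .$$
Subtracting $m=|U|+e(U)+\sum_{w\in W}d_U(w)+e(W)$, we obtain
$$\Phi=\binom k2+\eta(U)-D.\tag{1}$$

**Lemma 6.** *For $w\in W$, let $\omega(w)=x(U\setminus N(w))$. Then $f(w)\ge\frac12x_w\omega(w)$. If $d_W(w)=0$, then $f(w)\ge x_w\omega(w)$.*

*Proof.* Write $\omega=\omega(w)$ and $b=x(N(w)\cap W)$. The eigenvalue equation reads $\rho x_w=\rho-\omega+b$. Hence
$$x_w\omega=(\rho-\omega)(1-x_w)+b\le d_U(w)(1-x_w)+d_W(w).\qquad∎$$

### The core

Let $K$ be the $k$-core of $G[U]$, that is, the set remaining after repeatedly deleting vertices of degree less than $k$. Order $U$ with $K$ first, so that each $v\in U\setminus K$ has at most $k-1$ earlier neighbours. Let $N^-(v)$ be the set of these neighbours, and put
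$$\lambda(v)=(k-1)x_v-\sum_{v'\in N^-(v)}(x_v+x_{v'}-1)=(k-1-|N^-(v)|)x_v+\sum_{v'\in N^-(v)}(1-x_{v'})\ge0 .$$
From now on, *component* means the vertex set of a component of $G[K]$. Summing over components, (1) becomes
$$\Phi=\binom k2+\sum_C\eta(C)-\lambda(U\setminus K)-D.\tag{2}$$

Define $\varphi$ and, for integers $\sigma\ge1$, $\psi_\sigma$ at nonnegative integers by
$$\varphi(n)=\binom{n+1}2,\qquad\psi_\sigma(n)=\sum_{i=0}^{n-1}\max\{\sigma-i,0\}.$$
Interpolate linearly, and set $\varphi(y)=y$ for $y<0$. Then $\varphi$ is convex and strictly increasing, and $\varphi(y)=y$ for $y\le1$. The function $\psi_\sigma$ is concave and nondecreasing, and equals $\varphi(\sigma)$ on $[\sigma,\infty)$. Consequently,
$$\varphi(y)\le\tfrac{\sigma+1}2\,y\le\psi_\sigma(y)\quad(0\le y\le\sigma),\qquad\qquad\varphi(y)<y(1+y)\quad(y>0).\tag{3}$$
The second statement follows from the first with $\sigma=\lceil y\rceil$.

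**Rounding.** For $A\subseteq U$, lay half-open intervals of lengths $x_v$, $v\in A$, end to end. Choose $\xi$ uniformly in $[0,1)$, and let $S\subseteq A$ consist of the vertices whose intervals meet $\xi+\mathbb Z$. Then
$$\Pr(v\in S)=x_v,\qquad \Pr(v,v'\in S)\ge x_v+x_{v'}-1,\qquad |S|\in\{\lfloor x(A)\rfloor,\lceil x(A)\rceil\}.$$
In particular, $\mathbb E\,F(|S|)=F(x(A))$ for any function $F$ that is linear between consecutive integers.

**Lemma 7.** *Let $A\subseteq U\setminus K$ and $1\le\sigma\le k-1$. If each vertex of $A$ has at most $k-1-\sigma$ neighbours in $U\setminus A$, then $\lambda(A)\ge\psi_\sigma(x(A))$.*

*Proof.* Round $A$ to $S$. For $v'\notin A$, use $x_v+x_{v'}-1\le\Pr(v\in S)$. This gives
$$\lambda(A)\ge\mathbb E\sum_{v\in S}\Big(k-1-\big|N^-(v)\cap(S\cup(U\setminus A))\big|\Big).$$
If $v$ is preceded by $i$ vertices of $S$, its summand is at least $\max\{\sigma-i,0\}$. So $\lambda(A)\ge\mathbb E\,\psi_\sigma(|S|)=\psi_\sigma(x(A))$. ∎

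**Lemma 8.** *Let $C$ be a component.*

1. *$k+1\le|C|\le\ell-2$.*
2. *$\eta(C)+\binom k2\le\varphi(x(C)-k)$.*
3. *If $|C|=2k$, then $\ell=2k+2$ and no vertex of $U\setminus C$ has a neighbour in $C$. Moreover, every $w\in W$ with a neighbour in $C$ has $d_U(w)=1$.*

*Proof.* 1. The graph $G[C]$ has minimum degree at least $k$, so it has a path on $\min\{|C|,2k+1\}$ vertices. But $G[U]$ has no path on $\ell-1$ vertices, and $\ell-1\le2k+1$.

2. If $x(C)\ge k$, rounding $C$ gives
$$\eta(C)+\binom k2\le\mathbb E\Big[\binom{|S|}2-(k-1)|S|+\binom k2\Big]=\mathbb E\,\varphi(|S|-k)=\varphi(x(C)-k).$$
This calculation is valid for arbitrary weights in $[0,1]$. If $x(C)<k$, raise the weights within $[0,1]$ until their sum is $k$. The coefficient of $x_v$ in $\eta(C)$ is $d_C(v)-k+1\ge1$, so $\eta(C)$ increases by at least $k-x(C)$. The claim follows.

3. Part 1 gives $\ell=2k+2$. By Lemma 5 with $j=1$, each vertex outside $C\cup\{u\}$ has at most one neighbour in that set. It remains to exclude a vertex $w\in W$ with neighbours $c\in C$ and $v\in U\setminus C$. Since $G[C]$ is Hamiltonian, it has a path on $2k-1$ vertices starting at $c$. Together with $u,v,w$, this path forms a $C_{2k+2}$. ∎

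## 4. A nonempty core

In this section we assume $K\ne\emptyset$ and prove that (b) or (c) holds. Write
$$\ell=2k+1+\varepsilon\quad(\varepsilon\in\{0,1\}),\qquad \rho=\ell-2+\gamma\quad(\gamma>0).$$
Let $C$ be a component of maximum weight, and write
$$|C|=k+s,\qquad x(C)=k+h .$$
Thus $1\le s\le k$ and $h\le s$.

**Lemma 9.** *Every component $C'\ne C$ has $\eta(C')\le0$. If $\gamma<1$ or $h\le0$, then $\eta(C')\le-\binom k2$.*

*Proof.* Put $h'=x(C')-k\le h$. If $h'\le0$, Lemma 8 gives $\eta(C')\le-\binom k2$. This covers the case $h\le 0$.

Suppose $\gamma<1$ and $h'>0$. Since $\rho<2k+1$, we have $h+h'<1$, and all further components have weight less than 1. By (2) and Lemma 8, $\Phi\le h+h'-\binom k2<0$, a contradiction.

Now let $\gamma\ge1$. Call a component *large* if its weight exceeds $2k-1$. Any other component has $\eta\le\varphi(k-1)-\binom k2=0$. So it suffices to show that no component is large.

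A large component $C'$, of weight $k+h'$, has $2k$ vertices. Let $W(C')$ be its set of neighbours in $W$. By Lemma 8(3), these sets are disjoint for distinct large components, and their vertices satisfy $\omega(w)\ge\rho-1\ge2k$. Summing the eigenvalue equations over $C'$ gives
$$2x(C')\le(\rho-2k+1)x(C')\le2k+x(W(C')).$$
Thus $x(W(C'))\ge2h'$. By Lemma 6 and (3), $f(W(C'))\ge2kh'>\varphi(h')$. Hence $\eta(C')-f(W(C'))<-\binom k2$ for every large component. If one exists, (2) gives $\Phi<0$, a contradiction. ∎

By (2) and Lemmas 8 and 9,
$$0\le\Phi\le\varphi(h)-\lambda(U\setminus K)-D.\tag{4}$$
In particular, $h\ge0$.

### A maximal dense set

Choose $Q\supseteq C\cup\{u\}$ of maximum size such that $|Q|\le\ell$ and $G[Q]$ has minimum degree at least $k+1$. The set $C\cup\{u\}$ itself satisfies these conditions. By Lemma 5, $|Q|<\ell$. So by maximality, every vertex outside $Q$ has at most $k$ neighbours in $Q$.

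Let $T$ be a smallest set as in Lemma 5, and put
$$p=|Q|-|C|-1,\qquad j=\ell-|Q|=k+\varepsilon-s-p,\qquad \sigma=k-j=s+p-\varepsilon,$$
$$t=|T|,\qquad a=j-t\ge1,\qquad Y=x\big(U\setminus(Q\cup T)\big),\qquad z=x\big(W\setminus(Q\cup T)\big).$$
Then $1\le j\le k$, and $T=\emptyset$ when $j\in\{1,k\}$. Every vertex outside $Q\cup T$ has at most $a$ neighbours in $Q$.

Since $\rho-x(C)-p-t\le Y\le\rho-x(C)$, we have
$$s+a-1+\gamma-h\le Y\le k-1+\varepsilon+\gamma-h.\tag{5}$$
Each $w\in W\setminus(Q\cup T)$ has $\omega(w)\ge x(C)-a=\sigma+t+h$. By Lemma 6,
$$D\ge\tfrac12(\sigma+t+h)\,z.\tag{6}$$

Next, let $M$ be the sum of $x_v+x_{v'}$ over the unordered nonadjacent pairs in $Q$, and let $B=\sum_{w\notin Q}d_Q(w)x_w$. Summing the eigenvalue equations over $Q$ gives
$$B=(j-1+\gamma)\,x(Q)+M.\tag{7}$$
Each of the $p$ vertices of $Q\setminus(C\cup\{u\})$ has non-neighbours in $Q$ of total weight at least 1. Indeed, such a vertex in $W$ misses $u$, and such a vertex in $U$ has at most $k-1$ neighbours in $C$, while $x(C)\ge k$. Hence $M\ge p$.

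Also $x(Q)\ge k+1+h$ and $B\le kt+a(Y+z)$. Substituting these bounds and the upper bound in (5) into (7) gives
$$az\ge a(2h+1-\varepsilon)+t(1+h)+p+(\gamma-1)(k+1+h-a).\tag{8}$$

Finally, we claim that
$$0\le\Phi\le\varphi(h)-\psi_\sigma(Y)-D\qquad\text{if }\sigma\ge1\text{ and either }\gamma<1\text{ or }h=0.\tag{9}$$
If there is a second component, then by Lemma 9 it contributes at most $-\binom k2\le-\psi_\sigma(Y)$ to (2), and (9) follows. Otherwise $K=C$, and we apply Lemma 7 to $A=U\setminus(Q\cup T)$. Each vertex of $A$ is adjacent to $u$, so it has at most $(a-1)+t=k-1-\sigma$ neighbours in $U\setminus A$, as required.

We now distinguish four cases.

### Case 1: $j=k$

We show that (b) holds. Here $\varepsilon=s=1$ and $p=t=0$. So $Q$ is a clique of order $k+2$, and $\varphi(h)=h\le1$. With $\theta=\theta(\rho)$, inequality (8) reads
$$kz\ge(\rho-1)(h-\theta).\tag{10}$$

First we show $e(W)=0$. Otherwise (4) forces $h=D=e(W)=1$. Then all vertices of $C$ have weight 1, and so does every vertex of $W$ with a neighbour in $U$. Let $ww'$ be the edge in $W$. By connectivity we may assume that $w$ has a neighbour in $U$, so $x_w=1$. Its eigenvalue equation gives
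$$x_{w'}=\omega(w)\ge k+1-d_C(w)\ge1 .$$
Thus $x_{w'}=1$ and $d_C(w)=k$. Symmetrically, $d_C(w')=k$. Since $k+4\le\ell$, the set $Q\cup\{w,w'\}$ contradicts the maximality of $Q$.

Every $v\in C$ satisfies $(\rho+1)x_v\ge x(Q)=k+1+h$, and every $w\in W$ misses a vertex of $C$. The second part of Lemma 6 therefore gives
$$D\ge\frac{k+1+h}{\rho+1}\,z.\tag{11}$$
The condition $h>\theta$ is equivalent to $\frac{k+1+h}{\rho+1}>\frac k{\rho-1}$. If it holds, (10) and (11) give $D>h-\theta$, so $\Phi<\theta$ by (4). If $h\le\theta$, then (4) gives $\Phi\le\theta$ directly.

Suppose $\Phi=\theta$. Then $h=\theta$ and $D=\lambda(U\setminus K)=0$. By (11), $W=\emptyset$. So equality holds in (10), and hence in $B\le k(Y+z)$. Therefore every vertex of $U\setminus C$ has exactly $k-1\ge1$ neighbours in $C$.

It follows that $K=C$. The set $U\setminus C$ is independent, since its vertices have at most $k-1$ earlier neighbours, and it is nonempty, since $\rho>k+1$. As $\lambda$ vanishes, all neighbours of its vertices have weight 1. Since $x(V(G))=\rho+1$, every vertex of weight 1 is adjacent to all other vertices. Thus $G\cong S^+_{k,n}$.

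Finally, $\theta\ge\Phi\ge0$ gives $\rho\le2k+1$. If $\rho=2k+1$, then $\Phi=\theta=0$. So $G\cong S^+_{k,n}$ and $kn+1=(2k+1)(k+2)$, which is impossible modulo $k$. Hence (b) holds.

### Case 2: $j\le k-1$ and $\gamma\ge1$

Here $\sigma\ge1$, and (8) gives $z\ge2h$. If $h>0$, then (6) and (3) give $D\ge h(1+h)>\varphi(h)$, contradicting (4). If $h=0$, then $Y>0$ by (5), contradicting (9). So this case does not occur.

### Case 3: $2\le j\le k-1$ and $\gamma<1$

Here $\sigma\ge\max\{1,s-1\}\ge s/2$. Using $\gamma>0$ and $k+1-a=s+p+t+1-\varepsilon$ in (8), we get
$$az>2ah+th-s-h .$$
Since $j\ge2$, either $t\ge1$ or $a\ge2$. As $0\le h\le s$, in both cases
$$z>2h-s.\tag{12}$$

Let $F(y)=\varphi(y)-\psi_\sigma(s-y)$ on $[0,s]$. This function is convex and strictly increasing. We have $F(s)=\binom{s+1}2$, and $F(s/2)\le0$ by (3).

By (5) and (9), $F(h)\ge D\ge0$, so $h\ge s/2$. Convexity, (6) and (12) now give
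$$\tfrac12(2h-s)(s+1)\ge F(h)\ge D>\tfrac12(2h-s)(\sigma+t+h).\tag{13}$$
Hence $D>0$ and $\sigma+t+h<s+1$. Since $\sigma+h\ge s$, we get $t=0$, so $a\ge2$.

By (5), $Y>s+1-h>\sigma$. So (9) gives $\varphi(h)-\varphi(\sigma)\ge D>0$, and therefore $h>\sigma$. It follows that $2\sigma<s+1\le\sigma+2$. Thus $\sigma=1$, $s=2$ and $1<h<2$. But then (13) gives $D>2h-2=\varphi(h)-\varphi(1)$, a contradiction. So this case does not occur.

### Case 4: $j=1$ and $\gamma<1$

We show that (c) holds. Here $|Q|=\ell-1$, $t=0$, $a=1$ and $\sigma=k-1$. Let $R$ be the set of vertices outside $Q$ that have a neighbour in $Q$. Each has exactly one, so $B=x(R)$. The total weight outside $Q$ is $Y+z$.

No vertex outside $Q\cup R$ has weight 1. Otherwise its closed neighbourhood gives $Y+z\ge\rho+1$. Then $z\ge k+h+1>2h$, and (6) gives $D>h(1+h)\ge\varphi(h)$, contradicting (4).

**Claim.** *Every edge $ww'$ inside $R$ satisfies $x_w+x_{w'}<1$.*

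*Proof.* Suppose not, and let $x_w\ge\frac12$. We have $(\rho+1)x_w\le1+Y+z$. Together with (5), this gives
$$Y+z\ge\frac{\rho-1}2>k-1,\qquad z\ge h-\frac{\varepsilon+\gamma}2.\tag{14}$$
Put $\Lambda=\psi_{k-1}(Y)+D$. We show that $\Lambda>\varphi(h)$, contradicting (9).

*Suppose first that $h\le k-1$.* If $Y\ge k-1$, then $\Lambda=\varphi(k-1)+D$. This exceeds $\varphi(h)$, because either $h<k-1$, or $h\ge1$ and then $D>0$ by (14) and (6). If $Y<k-1$, then (3), (6) and (14) give
$$\Lambda>\tfrac12(k-1)\min\{k,\;k-1+h\}\ge\tfrac12kh\ge\varphi(h).$$
The middle inequality uses $h\le k-1\le(k-1)^2$.

*Now suppose that $h>k-1$.* Then $s=k$, $\varepsilon=1$ and $Q=C\cup\{u\}$. Moreover,
$$\varphi(h)=kh-\binom k2,\qquad Y=k+\gamma-h\in[\gamma,2).$$
By Lemma 8(3), every $w''\in W$ has $\omega(w'')\ge\min\{x(C),\rho-1\}>2k-1$. Hence $D\ge(k-\frac12)z$.

If $k\ge3$, then $\psi_{k-1}(Y)\ge k\gamma/2$ by (3). With (14), this gives $\Lambda\ge(k-\frac12)(h-\frac12)$. Since $h\le k$,
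$$\Lambda-\varphi(h)\ge\binom k2-\frac{k+h}2+\frac14>0 .$$

It remains to treat $k=2$. Here $\ell=6$, $\varphi(h)=2h-1$ and $\Lambda\ge\min\{1,Y\}+\frac32z$. By (7),
$$z\ge B-Y=\gamma(2+h)+M+h-2.\tag{15}$$
If $C$ is not a clique, then $M\ge x(C)-2=h$. So $z>2h-2$, and $\Lambda>(2-h)+3(h-1)=\varphi(h)$.

If $C$ is a clique, then $G[Q]=K_5$. Since $G$ is $C_6$-free, $w$ and $w'$ have the same neighbour $v\in Q$. Thus $\rho+1\ge(\rho+1)x_v\ge x(Q)+1$, which means $\gamma\ge h-1$ and $Y\ge1$. It now suffices to show $z>\frac43(h-1)$.

* If $\gamma\ge\frac12$, then (15) gives $z\ge\frac32h-1>\frac43(h-1)$.
* If $\gamma<\frac12$, then $h<\frac32$, and (14) gives $z>h-\frac34>\frac43(h-1)$.

This proves the claim. ∎

Sum the eigenvalue equations over $R$. Each edge between $Q$ and $R$ contributes at most 1. By the claim and the observation before it, each edge of $G-Q$ contributes less than 1. Hence
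$$m-e(Q)\ge\rho B,$$
with equality only if $G-Q$ has no edges.

We also have $\rho+1=x(N[u])\le x(Q)+B$. Together with (7), this gives
$$(1+\gamma)B\ge\gamma(\rho+1)+M .$$
Let $\mu=\binom{\ell-1}2-e(Q)$. For $v\in Q$ we have $|Q\setminus N(v)|\le k$ and $x(Q)\ge k+1$, so $\rho x_v\ge1$. Therefore $\rho M\ge2\mu$, and
$$m\ge\binom{\ell-1}2+\frac{\gamma\rho(\rho+1)}{1+\gamma}+\Big(\frac2{1+\gamma}-1\Big)\mu=\pi(\rho)+\frac{1-\gamma}{1+\gamma}\,\mu\ge\pi(\rho).$$
If $m=\pi(\rho)$, then $Q$ is a clique, $G-Q$ has no edges, and $x(N[u])=x(Q)+B$. So every vertex outside $Q$ is a leaf adjacent to $u$, that is, $G\cong P_{\ell,m}$. Hence (c) holds.

## 5. An empty core

By Section 4, we may assume that $K=\emptyset$ for *every* choice of a vertex $u$ of weight 1. We prove that (a) holds.

Lemma 7 with $A=U$ and $\sigma=k-1$ gives $\lambda(U)\ge\binom k2$. By (2) and $\Phi\ge0$, we get $D=0$ and $\eta(U)=-\binom k2$. By the definition of $f$ and Lemma 6, $D=0$ implies $N(w)=U$ for every $w\in W$. As $u$ was arbitrary, we obtain:

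$(\ast)$ *Every non-neighbour of a vertex of weight 1 has the same neighbourhood as that vertex.*

Fix $u$. The ordering of $U$ shows that
$$e(S)\le(k-1)|S|-\binom k2\qquad\text{for all }S\subseteq U\text{ with }|S|\ge k-1.\tag{16}$$
Round $U$ to a random set $S$. Then $|S|\ge\lfloor\rho\rfloor\ge k$ and
$$-\binom k2=\eta(U)\le\mathbb E\big[e(S)-(k-1)|S|\big].$$
So every set $S$ of positive probability attains equality in (16). Applying (16) to $S\setminus\{v\}$ shows that $d_S(v)\ge k-1$ for all $v\in S$. Every vertex of $U$ lies in such a set, so $G[U]$ has minimum degree at least $k-1$. Hence
$$-\binom k2=\eta(U)=\sum_{v\in U}(d_U(v)-k+1)x_v-e(U)\le e(U)-(k-1)|U|\le-\binom k2 .$$
Let $L=\{v\in U:d_U(v)\ge k\}$. Since equality holds throughout, all vertices of $L$ have weight 1, and
$$\sum_{v\in L}(d_U(v)-k+1)=(k-1)(|U|-k).\tag{17}$$

Since $K=\emptyset$, some $v_0\in U$ has $d_U(v_0)=k-1$. By $(\ast)$, $v_0$ is adjacent to every vertex of $L$, so $|L|\le k-1$. Each summand in (17) is at most $|U|-k$, which is positive. Therefore $|L|=k-1\ge1$, and each vertex of $L$ is adjacent to all other vertices of $U$. It follows that $U\setminus L$ is independent.

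A vertex of $L$ is also adjacent to $u$ and to all of $W$, and it has weight 1. Thus $x(V(G))=\rho+1=x(N[u])$, so $W=\emptyset$. Hence $G\cong S_{k,n}$, with clique $L\cup\{u\}$. This completes the proof of Proposition 4. ∎

## References

1. J. A. Bondy and V. Chvátal, A method in graph theory, *Discrete Math.* 15 (1976), 111–135.
2. G. A. Dirac, Some theorems on abstract graphs, *Proc. London Math. Soc.* (3) 2 (1952), 69–81.
3. P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959), 337–356.
4. L. Fang, M. Zhai and Y. Zhang, The Brualdi–Hoffman–Turán problem for odd wheels: resolving a conjecture of Yu, Li and Peng, arXiv:2608.16127.
5. G. N. Kopylov, Maximal paths and cycles in a graph, *Dokl. Akad. Nauk SSSR* 234 (1977), 19–21.
6. X. Li, M. Zhai and J. Shu, A Brualdi–Hoffman–Turán problem on cycles, *European J. Combin.* 120 (2024), 103966.
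7. W. G. Madow, On the theory of systematic sampling, II, *Ann. Math. Statist.* 20 (1949), 333–354.
8. V. Nikiforov, The maximum spectral radius of $C_4$-free graphs of given order and size, *Linear Algebra Appl.* 430 (2009), 2898–2905.
9. E. Nosal, *Eigenvalues of graphs*, Master's thesis, University of Calgary, 1970.
10. P. Rowlinson, On the maximal index of graphs with a prescribed number of edges, *Linear Algebra Appl.* 110 (1988), 43–53.
11. B. Wang and J. Shu, A Brualdi–Hoffman–Turán problem for cycles under chromatic constraints, arXiv:2612.08777.
12. M. Zhai, R. Li and Z. Lou, Advances on two spectral conjectures regarding booksize of graphs, arXiv:2601.10163.
13. M. Zhai, H. Lin and J. Shu, Spectral extrema of graphs with fixed size: cycles and complete bipartite graphs, *European J. Combin.* 95 (2021), 103322; arXiv:2102.02674.
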